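# Duffin's minimax principles without separation of the root zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Langer and Trunk characterized real eigenvalues of damped second-order systems by minimax principles, on intervals where the two Rayleigh functionals $p_\pm$ do not overlap. We remove this restriction. We determine the minimax values of $p_+$ and $p_-$ for every index, find the sharp range of the classical formula, and bound the number of eigenvalues it skips beyond that range. Above the essential spectrum no compactness is needed. We also prove a minimax principle in every gap of the essential spectrum.

## 1. Setting and known results

Let $H$ be a complex Hilbert space. As in [JLT16], we assume throughout:

- **(F1)** $\mathfrak a$ is a densely defined, closed, symmetric form with a positive lower bound. Its domain $V$ carries the inner product $\mathfrak a$ and the norm $\|\cdot\|_V$.
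- **(F2)** $\mathfrak d$ is a symmetric form with $0\le\mathfrak d\le C\mathfrak a$ on $V$.

The next condition is assumed only where stated.

- **(F3)** The operator $A_0$ associated with $\mathfrak a$ has compact inverse. Its eigenvalues are then written $\omega_1^2\le\omega_2^2\le\cdots$, with $\omega_j>0$.

Let $\iota:V\to H$ be the embedding. Put $B=\iota^*\iota$ and define $G$ by $\mathfrak d[x,y]=\mathfrak a[Gx,y]$. The equation $\langle\ddot z,y\rangle+\mathfrak d[\dot z,y]+\mathfrak a[z,y]=0$ has a generator $\mathcal A$ in $V\times H$, with
$$\mathcal A^{-1}=\begin{pmatrix}-G&-\iota^*\\ \iota&0\end{pmatrix}.$$
The form
$$\mathfrak t(\lambda)[x]=\lambda^2\|x\|^2+\lambda\mathfrak d[x]+\mathfrak a[x]$$
is represented on $V$ by the bounded operator $Q(\lambda)=I+\lambda G+\lambda^2B$.

For $x\neq0$, let $p_-(x)\le p_+(x)$ be the real roots of $\mathfrak t(\cdot)[x]$. If there are none, put $p_\pm(x)=\mp\infty$. Extrema over vectors always exclude $x=0$. We write $\perp$ for orthogonality in $H$, and $L^\circ$ for the orthogonal complement in $V$. With $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$, set
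$$\tau=\sup(\sigma_{\rm ess}(\mathcal A)\cap\mathbb R),\qquad \alpha_-=\sup_{p_-(x)<\infty}p_-(x),\qquad \alpha_+=\inf_{p_+(x)>-\infty}p_+(x),$$
and $\alpha=\max\{\tau,\alpha_-\}$. If $\dim H=\infty$, let $\delta_0$ and $\gamma_0$ be the minimum and maximum of $\sigma_{\rm ess}(G)$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\mathcal A$ in $(\tau,0)$, repeated by geometric multiplicity. Extending Duffin [D], the main theorem of [JLT16] (Theorem 4.8) states that under (F1)–(F3), **if $\lambda_n>\alpha$**, then
$$\lambda_n=\max_{\substack{L\subset V\\ \dim L=n}}\ \min_{x\in L}p_+(x)=\min_{\substack{L\subset H\\ \dim L=n-1}}\ \sup_{\substack{x\in V\\ x\perp L}}p_+(x).\tag{1}$$

The recent sequel [JLT26, Theorem 4.2] treats eigenvalues to the left of the essential spectrum, for invertible $G$, on intervals delimited by $\alpha_-$ and $\alpha_+$. Langer and Strauss [LS] treat gaps of the essential spectrum of general operator functions by a triple variation.

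These results, like the general theorem of [EL], rest on a *one-way crossing condition*: on the interval considered, all the functions $\mathfrak t(\cdot)[x]$ cross zero in the same direction. See [LV] for a survey, and [H] for earlier work on non-separated root zones.

For *linear* Hermitian matrix pencils, Binding and Ye [BY] and Binding, Najman and Ye [BNY] determined which eigenvalues are minimax values without any definiteness assumption; see also [BN] for Krein spaces. The skipping of eigenvalues in Theorem B below is the analogue of their cancellation phenomenon.

## 2. Results

None of our results assumes one-way crossing.

For real $\lambda$, let $N_\lambda$ be the spectral subspace of $Q(\lambda)$ for $(-\infty,0]$. Put $\kappa(\lambda)=\dim N_\lambda$ and $n_+(\lambda)=\dim N_\lambda^\circ$. These are the largest dimensions of subspaces on which $\mathfrak t(\lambda)$ is nonpositive and positive definite, respectively. Define
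$$\Lambda_n^+=\sup\{\lambda:\kappa(\lambda)\ge n\},\qquad \Lambda_n^-=\inf\{\lambda:n_+(\lambda)<n\}.$$

**Theorem A (all minimax values).** Let $n\in\mathbb N$, $n\le\dim H$.

(a) We have
$$\Lambda_n^+=\sup_{\substack{L\subset V\\ \dim L=n}}\ \min_{x\in L}p_+(x)\ \le\inf_{\substack{L\subset H\\ \dim L=n-1}}\ \sup_{\substack{x\in V\\ x\perp L}}p_+(x)\ \le\ \max\{\Lambda_n^+,\tau\}.\tag{2}$$
Under (F3), $\Lambda_n^+\ge\tau$, so **equality holds throughout (2) for every $n$**.

With or without (F3), if $\Lambda_n^+>\tau$, then $\Lambda_n^+$ is an eigenvalue of $\mathcal A$ and the outer supremum is attained. If this eigenvalue is semisimple, the outer infimum is attained too.

(b) We have
$$\Lambda_n^-=\sup_{\substack{L\subset V\\ \dim L=n}}\ \inf_{x\in L}p_-(x)=\min_{\substack{L\subset V\\ \dim L=n-1}}\ \sup_{x\in L^\circ}p_-(x).$$
If $\Lambda_n^-$ is finite, it lies in $\sigma(\mathcal A)$. If (F3) holds, $\delta_0>0$ and $\Lambda_n^-<-1/\delta_0$, the last expression may also be taken with $L\subset H$ and $x\perp L$.

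A real eigenvalue $\lambda$ is of *positive* (*negative*) *type* if $\mathfrak t'(\lambda)$ is positive (negative) definite on $\ker Q(\lambda)$. Let $\beta$ be the largest eigenvalue in $(\tau,0)$ that is not of positive type, and put $\beta=\tau$ if there is none.

**Theorem B (which eigenvalues occur).**

(a) We have $\beta\le\alpha$. Every $\lambda_n>\beta$ is semisimple and satisfies (1); (F3) is not needed. If there are only $N<\infty$ such eigenvalues, both variational values in (2) are at most $\beta$ for $n>N$.

(b) The threshold $\beta$ is sharp. If $\beta>\tau$ is semisimple, then for every eigenvalue $\lambda\in(\tau,\beta]$, both equalities in (1) fail for the last $n$ with $\lambda_n=\lambda$.

(c) The numbers $\Lambda_n^+>\tau$ form a subsequence of $(\lambda_j)$. Under (F3), for $\tau<-s<0$, this subsequence omits at most $2R(s)$ terms in $[-s,0)$, where
$$R(s)=\max\{k\ge0:\ \omega_1\cdots\omega_k\le s^k\}<\infty.$$
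In particular, under (F3) with $\tau>-\infty$, at most $2R(|\tau|)$ terms are omitted altogether.

(d) Assume (F3), $\delta_0>0$ and $c<-1/\delta_0$. Suppose all eigenvalues in $(-\infty,c]$ are of negative type, which is automatic if $c<\alpha_+$. Then the $n$th of them, counted downwards with multiplicity, is $\Lambda^-_{n_+(c)+n}$.

For gaps we use relative dimension. Suppose the orthogonal projections $P_L,P_N$ onto closed subspaces of $V$ have compact difference, and put
$$\operatorname{ind}(L,N)=\dim(L\cap N^\circ)-\dim(L^\circ\cap N).$$
This integer satisfies $\operatorname{ind}(L,N)=\operatorname{ind}(L,M)+\operatorname{ind}(M,N)$ and vanishes if $\|P_L-P_N\|<1$; see [ASS].

Let $J=[c,b]$ be a compact interval and let $N$ be the spectral subspace of $Q(b)$ for $(-\infty,0)$. Let $\mathcal G_n$ consist of the closed subspaces $L$ with $P_L-P_N$ compact and $\operatorname{ind}(L,N)=n$. For $b=0$ these are just the $n$-dimensional subspaces. Put
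$$p_J(x)=\sup\{\lambda\in J:\mathfrak t(\lambda)[x]\le0\}.$$
Thus $p_J(x)=\min\{p_+(x),b\}$ if $[p_-(x),p_+(x)]$ meets $J$, and $p_J(x)=-\infty$ otherwise.

**Theorem C (every gap).** Assume (F3) and $J\cap\sigma_{\rm ess}(\mathcal A)=\emptyset$. Then $\kappa_J(\lambda)=\operatorname{ind}(N_\lambda,N)$ is defined on $J$. For $n\in\mathbb N$, $n\le\dim N^\circ$,
$$\max_{L\in\mathcal G_n}\ \inf_{x\in L}p_J(x)=\inf_{L\in\mathcal G_{n-1}}\ \sup_{x\in L^\circ}p_J(x)=\sup\{\lambda\in J:\kappa_J(\lambda)\ge n\}=:\Lambda_n^J.$$
Each finite $\Lambda_n^J$ is an eigenvalue. If all eigenvalues in $J$ are of positive type, the finite $\Lambda_n^J$ list all of them, in nonincreasing order and with multiplicity.

The theorem also holds for $\mathfrak t(-\lambda)$ in place of $\mathfrak t(\lambda)$, which covers negative type. So in every gap the crossing direction need only be checked on eigenvectors, and two variations suffice.

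**Example.** On $\ell^2(\mathbb N_0)$ let
$$\mathfrak t(\lambda)[x]=(\lambda^2+1)|x_0|^2+\sum_{j\ge1}(\lambda+4-3/j)(\lambda+5j)|x_j|^2 .$$
Then (F1)–(F3) hold, $\beta=\tau=-4$ and $\lambda_n=-4+3/n$. Theorem B gives (1) for all $n$.

Now take $x=\sqrt\theta\,e_0+e_1$. As $\theta$ runs from $0$ to $3/5$, the simple root $p_-(x)$ runs from $-5$ to $-2$. Hence $\alpha\ge-2$, and [JLT16] reaches at most $\lambda_1$. In fact one-way crossing fails on every interval around each $\lambda_n$, $n\ge2$.

## 3. Spectral preliminaries

The operator $Q(\lambda)$ is the Schur complement of the lower right entry $I$ in $I-\lambda\mathcal A^{-1}$. So $\mathcal A-\lambda$ is invertible, or Fredholm, exactly when $Q(\lambda)$ is. Its kernel is $\{(x,\lambda x):x\in\ker Q(\lambda)\}$.

The eigenvector $(x,\lambda x)$ extends to a Jordan chain exactly when $Q(\lambda)x_1=-Q'(\lambda)x$ is solvable. Hence a real eigenvalue outside $\sigma_{\rm ess}(\mathcal A)$ is semisimple if and only if $\mathfrak t'(\lambda)$ is nondegenerate on $\ker Q(\lambda)$.

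Since $Q(\lambda)\ge I$ for $\lambda\ge0$, we have $\tau<0$ and $\Lambda_n^+<0$. The bottom of the essential spectrum of $Q(\lambda)$ is continuous in $\lambda$ and does not vanish for $\lambda>\tau$. Therefore $\sigma_{\rm ess}(Q(\lambda))\subset(0,\infty)$ for $\lambda>\tau$. Let $\nu_n(\lambda)$ be the $n$th Courant–Fischer value of $Q(\lambda)$, counted from below. It is continuous, and
$$\kappa(\lambda)\ge n\iff\nu_n(\lambda)\le0\qquad(\lambda>\tau).\tag{3}$$

Under (F3), $B$ is compact, so $\sigma_{\rm ess}(Q(\lambda))=1+\lambda\sigma_{\rm ess}(G)$. If $\tau$ is then finite, it equals $-1/\gamma_0$, and $\kappa(\lambda)=\infty$ for $\lambda<\tau$. This proves $\Lambda_n^+\ge\tau$ under (F3).

By the analytic Fredholm theorem, the eigenvalues are discrete in $(\tau,0)$. Under (F3) they are discrete in $\mathbb C\setminus\sigma_{\rm ess}(\mathcal A)$.

Let $\lambda_0\notin\sigma_{\rm ess}(\mathcal A)$ be real and put $g=\dim\ker Q(\lambda_0)$. We use analytic perturbation theory [K, Ch. VII]. For small $\delta>0$ and real $\lambda$ near $\lambda_0$, the spectrum of $Q(\lambda)$ in $[-\delta,\delta]$ consists of $g$ analytic eigenvalue branches vanishing at $\lambda_0$. Their derivatives at $\lambda_0$ are the eigenvalues of $\mathfrak t'(\lambda_0)$ on $\ker Q(\lambda_0)$. The spectral projection for $(-\infty,\delta)$ is norm continuous. So, if $u(\lambda)$ counts the branches that are positive at $\lambda$, then
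$$\kappa(\lambda)=\kappa(\lambda_0)-u(\lambda),\qquad n_+(\lambda)=n_+(\lambda_0)+u(\lambda).\tag{4}$$
The first formula also holds for $\kappa_J$.

## 4. Common positive subspaces

One-way crossing ensures that a subspace which is positive at one parameter value stays positive on one side of it. Without that condition, we must construct a subspace that is positive on a whole interval.

We use the following theorem of Li and Sze [LiS, Theorem 3.1]. *If every nontrivial real linear combination of two Hermitian forms on a finite-dimensional complex space has at least $k$ nonnegative eigenvalues, then both forms vanish on a common $k$-dimensional subspace.*

In Lemmas 1 and 3, $\Delta$ is a compact interval and $q(\lambda)=\lambda^2m+\lambda d+a$, where $m,d,a$ are Hermitian forms and $m\ge0$.

**Lemma 1.** Let the forms act on a finite-dimensional space $E$. Suppose each $q(\lambda)$, $\lambda\in\Delta$, is positive definite on some $k$-dimensional subspace. Then all of them are positive definite on one $k$-dimensional subspace.

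*Proof.* First let $m=0$; this case is also stated by Karow [Ka]. Fix a Hilbert norm on $E$. By compactness, the hypothesis persists for $q(\lambda)-\varepsilon\|\cdot\|^2$ with some $\varepsilon>0$. Let $q_0,q_1$ be these shifted forms at the endpoints of $\Delta$. On $E\oplus\mathbb C^k\oplus\mathbb C^k$ define
$$h_0[(x,y,z)]=q_0[x]-\|y\|^2,\qquad h_1[(x,y,z)]=q_1[x]-\|z\|^2 .$$
Every form $c_0h_0+c_1h_1$ has at least $k$ nonnegative eigenvalues. For $c_0,c_1>0$ this follows from the hypothesis. For $c_0\le0$ use the $y$-space, and for $c_1\le0$ use the $z$-space.

So $h_0=h_1=0$ on some $k$-dimensional subspace. On it, $x=0$ forces $y=z=0$. Its projection to $E$ is therefore $k$-dimensional, and $q_0,q_1\ge0$ there. Thus $q(\lambda)\ge\varepsilon\|\cdot\|^2$ there for all $\lambda\in\Delta$.

For general $m\ge0$, consider on $E\oplus E$ the forms
$$\ell(\lambda)[(x,y)]=q(\lambda)[x]-m[y-\lambda x]=a[x]-m[y]+\lambda\big(d[x]+2\operatorname{Re}m[x,y]\big).$$
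They are affine in $\lambda$. Taking $y=\lambda x$ shows that they satisfy the hypothesis. By the first case they are all positive definite on one $k$-dimensional subspace. Since $q(\lambda)[x]\ge\ell(\lambda)[(x,y)]$, this subspace projects injectively to the first factor, and its image is as required. ∎

The condition $m\ge0$ cannot be dropped. The matrices $q(\lambda)=\left(\begin{smallmatrix}1-\lambda^2&2\lambda\\2\lambda&\lambda^2-1\end{smallmatrix}\right)$ all have a positive eigenvalue, but $q(-1)=-q(1)$.

The case $k=1$ gives a version of Duffin's separation lemma.

**Lemma 2.** Let $J$ be a closed interval, possibly $\mathbb R$, and let $L\ne\{0\}$ be a subspace of $V$. Define $p_J$ as above, so that $p_{\mathbb R}=p_+$. If $\mu=\inf_{x\in L}p_J(x)>-\infty$, then $\mathfrak t(\mu)\le0$ on $L$.

*Proof.* The sets $J_x=\{\lambda\in J:\mathfrak t(\lambda)[x]\le0\}$, $0\ne x\in L$, are nonempty compact intervals. Suppose finitely many have no common point, and let $E$ be the span of the corresponding vectors. All $J_x$ with $0\ne x\in E$ lie in one compact interval $\Delta\subset J$. Every $\mathfrak t(\lambda)$, $\lambda\in\Delta$, is positive at some vector of $E$. Lemma 1 then gives $x\in E$ with $J_x=\emptyset$, a contradiction.

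By compactness, all the $J_x$ have a common point. Hence they all contain the infimum $\mu$ of their right endpoints. ∎

**Lemma 3.** Let $m,d,a$ be bounded on $V$. Suppose each $q(\lambda)$, $\lambda\in\Delta$, has at most $k$ negative squares. Then all of them are nonnegative on one closed subspace of codimension at most $k$.

*Proof.* Let $F\subset V$ be finite-dimensional. Apply Lemma 1 to $q+\varepsilon\mathfrak a$ on $F$ and let $\varepsilon\downarrow0$, using compactness of the Grassmannian. This gives $M_F\subset F$, of codimension at most $k$ in $F$, on which all $q(\lambda)$ are nonnegative.

Let $\Pi_F$ be the orthogonal projection of $V$ onto $F\ominus M_F$. Direct the spaces $F$ by inclusion. A subnet of $(\Pi_F)$ converges in the weak operator topology to an operator $\Pi$. All determinants $\det(\mathfrak a[\Pi x_i,y_j])$ of order $k+1$ vanish, so $\operatorname{rank}\Pi\le k$.

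Let $x\in\ker\Pi$. Along the subnet, $\|\Pi_Fx\|_V^2=\mathfrak a[\Pi_Fx,x]\to0$. Also $x-\Pi_Fx\in M_F$ once $x\in F$. Hence $q(\lambda)[x]\ge0$, and $\ker\Pi$ is the required subspace. ∎

The last lemma turns constraints in $V$ into constraints in $H$.

**Lemma 4.** Let $M\subset V$ be closed, of codimension $k<\infty$. Let $K\subset M$ be finite-dimensional and $\eta>0$. There are $L\subset H$ with $\dim L=k$ and a linear map $T:M\to V$ such that
$$\|T\|\le\eta,\qquad T|_K=0,\qquad V\cap L^\perp=(I+T)M .$$

*Proof.* Assume $k\ge1$. Let $e_1,\dots,e_k$ be an orthonormal basis of $M^\circ$ and put $E=K\oplus M^\circ$. The range of $\iota^*$ is dense, so $P_E\iota^*$ maps onto $E$. Approximate $e_i$ from this range, and correct the error in $E$ with a right inverse of $P_E\iota^*$. This gives $h_i\in H$ with
$$P_E\iota^*h_i=e_i,\qquad \|\iota^*h_i-e_i\|_V\le\eta/k.$$
Thus $\langle e_j,h_i\rangle=\delta_{ij}$, $h_i\perp K$, and $|\langle x,h_i\rangle|\le\eta\|x\|_V/k$ on $M$. Take $L=\operatorname{span}\{h_i\}$ and $Tx=-\sum_i\langle x,h_i\rangle e_i$. ∎

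## 5. Proof of Theorem A

### The relations (2)

On the unit sphere of a finite-dimensional space, $p_+$ either takes the value $-\infty$ or is continuous. So the inner minimum exists.

If $\kappa(\lambda)\ge n$, then $p_+\ge\lambda$ on an $n$-dimensional subspace of $N_\lambda$. Conversely, if $\dim L=n$ and $\mu=\min_Lp_+>-\infty$, Lemma 2 gives $\kappa(\mu)\ge n$. This proves the equality in (2). The first inequality holds because any $n-1$ linear constraints have a nonzero solution in an $n$-dimensional space.

Now let $\max\{\Lambda_n^+,\tau\}<\mu<0$. By (3), $\nu_n\ge\varepsilon$ on $[\mu,0]$ for some $\varepsilon>0$. So $\mathfrak t(\lambda)-\varepsilon\mathfrak a$ has at most $n-1$ negative squares there. Lemma 3 gives a closed $M$, of codimension at most $n-1$, on which $\mathfrak t(\lambda)\ge\varepsilon\mathfrak a$ for all $\lambda\in[\mu,0]$.

Apply Lemma 4 with $K=\{0\}$ and small $\eta$, and enlarge $L$ to dimension $n-1$. Then $\mathfrak t(\lambda)$ is positive definite on $V\cap L^\perp$ for all $\lambda\ge\mu$. Hence $p_+<\mu$ there, and (2) follows.

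### Attainment

Let $\Lambda=\Lambda_n^+>\tau$. By (3) and continuity, $\nu_n(\Lambda)=0$. So $\Lambda$ is an eigenvalue and $\kappa(\Lambda)\ge n$. The outer supremum is attained at any $n$-dimensional subspace of $N_\Lambda$.

Suppose $\Lambda$ is semisimple. Let $K=\ker Q(\Lambda)$ and $P=I-P_K$, and put
$$e(h)[x]=\|Px\|_V^2+h\|x\|_V^2,\qquad 0\le h\le|\Lambda| .$$
We claim that, for some $\varepsilon>0$, all the forms $\mathfrak t(\Lambda+h)-\varepsilon e(h)$ have at most $n-1$ negative squares.

Let $S_h=P+h^{-1/2}P_K$. As $h\downarrow0$,
$$S_hQ(\Lambda+h)S_h\longrightarrow Q(\Lambda)+P_KQ'(\Lambda)P_K$$
in norm. The limit is invertible by semisimplicity. It has at most $n-1$ negative squares, because each $Q(\Lambda+h)$ does. Also $e(h)[S_hx]\le(1+h)\|x\|_V^2$.

The negative index of an invertible self-adjoint operator is stable under small perturbations. So the claim holds for $0<h\le h_0$, if $h_0$ and $\varepsilon$ are small. It holds at $h=0$ by passing to the limit. On $[h_0,|\Lambda|]$ it holds after decreasing $\varepsilon$, since $\nu_n(\Lambda+h)$ has a positive minimum there. This proves the claim.

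Since $e$ is affine in $h$, Lemma 3 applies. It gives a closed $M$, of codimension at most $n-1$, with $\mathfrak t(\Lambda+h)\ge\varepsilon e(h)$ on $M$. The map $P|_M$ has closed range, so $\operatorname{dist}(x,M\cap K)\le C_1\|Px\|_V$ on $M$.

Apply Lemma 4 to $M$ and $M\cap K$, with $\eta\le1$. Then $\|Tx\|_V\le C_1\eta\|Px\|_V$. From
$$\mathfrak t(\Lambda+h)[x]=\mathfrak t(\Lambda)[Px]+h\big(\mathfrak t'(\Lambda)[x]+h\|x\|^2\big)$$
we obtain
$$\big|\mathfrak t(\Lambda+h)[x+Tx]-\mathfrak t(\Lambda+h)[x]\big|\le C_2\,\eta\, e(h)[x]\qquad(x\in M),$$
with $C_2$ independent of $h$ and $\eta$. Choose $C_2\eta<\varepsilon$. Then $\mathfrak t(\lambda)$ is positive definite on $V\cap L^\perp$ for all $\lambda>\Lambda$, so $p_+\le\Lambda$ there. Enlarging $L$ to dimension $n-1$ gives a minimizer.

### Part (b)

Write $\Lambda=\Lambda_n^-$. Fix an $n$-dimensional $F_0\subset V$. There is $s_0$ such that $\mathfrak t(\lambda)$ is positive definite on $F_0$ for $\lambda\le-s_0$. Hence the closed set $\{\lambda:n_+(\lambda)<n\}$ is bounded below.

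If this set is nonempty, it contains $\Lambda$. Choose $L\supset N_\Lambda^\circ$ of dimension $n-1$. Then $\mathfrak t(\Lambda)\le0$ on $L^\circ$, so $p_-\le\Lambda$ there. In all cases, therefore,
$$\sup\inf p_-\le\inf\sup p_-\le\Lambda .$$

Let $\mu<\Lambda$ be real. Positive definiteness on a fixed finite-dimensional space is an open condition in $\lambda$. By compactness, there is a finite-dimensional $F\supset F_0$ on which every $\mathfrak t(\lambda)$, $\lambda\le\mu$, has at least $n$ positive squares.

Choose $-s<\mu$ such that $\mathfrak t(\lambda)$ is positive definite on $F$ for $\lambda\le-s$. Lemma 1 on $[-s,\mu]$ gives an $n$-dimensional subspace of $F$ on which all $\mathfrak t(\lambda)$, $\lambda\le\mu$, are positive definite. There $p_->\mu$. This proves both equalities.

If $\Lambda$ is finite, $n_+$ is not locally constant at $\Lambda$. So $Q(\Lambda)$ is not invertible, and $\Lambda\in\sigma(\mathcal A)$.

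Finally, assume (F3), $\delta_0>0$ and $\Lambda<-1/\delta_0$. Then $Q(\Lambda)$ is Fredholm. With $K=\ker Q(\Lambda)$ and $P=I-P_K$, we have $\mathfrak t(\Lambda)[x]\le-\varepsilon\|Px\|_V^2$ on $N_\Lambda$ for some $\varepsilon>0$. Lemma 4, applied to $N_\Lambda$ and $K$, gives $\|Tx\|_V\le\eta\|Px\|_V$. For small $\eta$ it follows that $\mathfrak t(\Lambda)\le0$ on $V\cap L^\perp$, where $L\subset H$ and $\dim L\le n-1$. Enlarging $L$ if necessary proves the last assertion. ∎

## 6. Proof of Theorem B

For an eigenvalue $\lambda\in(\tau,0)$, let $g(\lambda)=\dim\ker Q(\lambda)$. Let $r(\lambda)$ be the number of nonpositive eigenvalues of $\mathfrak t'(\lambda)$ on this kernel. Exactly $g-r$ branches have positive derivative, so (4) gives
$$g-r\le\kappa(\lambda)-\kappa(\lambda+0)\le g,\qquad 0\le\kappa(\lambda)-\kappa(\lambda-0)\le r.\tag{5}$$

For $\mu>\tau$ put
$$m(\mu)=\#\{j:\lambda_j\ge\mu\},\qquad \hat\kappa(\mu)=\max_{\lambda\ge\mu}\kappa(\lambda)=\#\{n:\Lambda_n^+\ge\mu\}.$$
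As $\mu$ decreases, $\hat\kappa$ changes only on reaching an eigenvalue, and then it increases by at most $g$. So the $\Lambda_n^+>\tau$ form a subsequence of $(\lambda_j)$, which omits $m(\mu)-\hat\kappa(\mu)$ terms in $[\mu,0)$. Summing (5), starting from $\kappa(0)=0$, gives
$$0\le m(\mu)-\hat\kappa(\mu)\le m(\mu)-\kappa(\mu)\le2\sum_{\lambda\ge\mu}r(\lambda).\tag{6}$$

**(a)** If $\beta>\tau$, some nonzero $x\in\ker Q(\beta)$ has $\mathfrak t'(\beta)[x]\le0$. Then $\beta=p_-(x)$. So $\beta\le\alpha$ in all cases.

By (6), $m=\hat\kappa$ on $(\beta,0]$. Eigenvalues of positive type are semisimple by Section 3. Theorem A(a) now gives all the assertions.

**(b)** At a semisimple $\beta$, some branch has negative derivative. Hence $\kappa(\beta)<\kappa(\beta+0)+g(\beta)=m(\beta)$, and so $\hat\kappa(\beta)<m(\beta)$. Thus a term is omitted at $\beta$. For every eigenvalue $\lambda\in(\tau,\beta]$ we get $\hat\kappa(\lambda)<m(\lambda)$, that is, $\Lambda^+_{m(\lambda)}<\lambda$. By (2), both variational values with $n=m(\lambda)$ are smaller than $\lambda$.

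**(c)** By (6), it suffices to show that $k=\sum_{\lambda\ge-s}r(\lambda)$ satisfies $\omega_1\cdots\omega_k\le s^k$. This is a Weyl-type inequality in the spirit of Krein and Langer [KL].

In each kernel, choose a basis of an $r(\lambda)$-dimensional subspace on which $\mathfrak t'(\lambda)\le0$. This gives eigenpairs $(\mu_j,x_j)$, $1\le j\le k$. Let $\mathsf A$ and $\mathsf M$ be the Gram matrices of the $x_j$ in $V$ and in $H$, and let $Z=\operatorname{diag}(\mu_j)$.

If $\mu_i\ne\mu_j$, both numbers are roots of $\mathfrak t(\cdot)[x_j,x_i]$. Hence $\mathfrak a[x_j,x_i]=\mu_i\mu_j\langle x_j,x_i\rangle$. On the chosen subspace of $\ker Q(\lambda)$,
$$\mathfrak a[x]-\lambda^2\|x\|^2=-\lambda\,\mathfrak t'(\lambda)[x]\le0.$$
Together these give $\mathsf A\le Z\mathsf MZ$.

It follows that $\ker\mathsf A=\ker\mathsf M$ is invariant under $Z^{-1}$. If this kernel were nonzero, it would contain an eigenvector of $Z$. That would be a linear relation among the basis vectors chosen for a single eigenvalue, which is impossible. So the $x_j$ are linearly independent.

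The quotient $\det\mathsf A/\det\mathsf M$ is the product of the Ritz values of $A_0$ on their span. Therefore
$$\omega_1^2\cdots\omega_k^2\le\frac{\det\mathsf A}{\det\mathsf M}\le(\det Z)^2\le s^{2k}.$$
Finally, $R(s)<\infty$ because either $\dim H<\infty$ or $\omega_j\to\infty$.

**(d)** On $(-\infty,c]$ the essential spectrum of $Q(\lambda)$ is negative, so $n_+$ is finite. By (4), $n_+(\lambda)-n_+(c)$ is the number of eigenvalues in $(\lambda,c]$, with multiplicity. The formula follows from the definition of $\Lambda_n^-$. An eigenvalue that is not of negative type is a value of $p_+$, so it is at least $\alpha_+$. ∎

## 7. Proof of Theorem C

We do not use the sign of $G$, so the proof also applies to $\mathfrak t(-\lambda)$.

**Step 1: a fixed splitting.** Consider the points $z\in\sigma(G)$ with $1+\lambda z=0$ for some $\lambda\in J$. They form a compact set disjoint from $\sigma_{\rm ess}(G)$, so they are finitely many isolated eigenvalues of finite multiplicity. Thus $V$ splits into spectral subspaces of $G$,
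$$V=V_-\oplus V_0\oplus V_+,\qquad\dim V_0<\infty,$$
with $\pm(I+\lambda G)$ uniformly positive on $V_\pm$ for $\lambda\in J$.

Hence $Q(\lambda)$ is a compact perturbation of an invertible self-adjoint operator whose negative spectral subspace is $V_-$. The indicator functions of $(-\infty,0]$ and $(-\infty,0)$ are continuous on the union of the two spectra. So $P_{N_\lambda}-P_{V_-}$ and $P_N-P_{V_-}$ are compact, and $\kappa_J$ is defined.

**Step 2: the numbers $\Lambda_n^J$.** By (4), $\kappa_J$ is upper semicontinuous, and it is locally constant away from eigenvalues. Also $\kappa_J(b)=\dim\ker Q(b)$. So a finite $\Lambda_n^J$ is an eigenvalue and satisfies $\kappa_J(\Lambda_n^J)\ge n$. If all eigenvalues in $J$ are of positive type, (4) shows that $\kappa_J(\lambda)$ counts the eigenvalues in $[\lambda,b]$. This proves the assertions about eigenvalues.

**Step 3: the max-inf.** If $\kappa_J(\lambda)\ge n$, then $N_\lambda$ contains some $L\in\mathcal G_n$, and $p_J\ge\lambda$ on $L$.

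Conversely, let $L\in\mathcal G_n$ and $\mu=\inf_Lp_J>-\infty$. Lemma 2 gives $L\cap N_\mu^\circ=\{0\}$. So $n-\kappa_J(\mu)=\operatorname{ind}(L,N_\mu)\le0$. Thus the max-inf equals $\Lambda_n^J$.

For $L\in\mathcal G_n$ and $L'\in\mathcal G_{n-1}$ we have $\operatorname{ind}(L,L')=1$, so $L\cap(L')^\circ\ne\{0\}$. Hence the inf-sup is at least $\Lambda_n^J$.

**Step 4: reduction to finite dimensions.** Call a closed subspace $M$ *eligible* if $M^\circ\in\mathcal G_{n-1}$. Let $\Delta=[\mu,b]\subset J$ with $\mu>\Lambda_n^J$. It remains to find an eligible $M$ on which all $\mathfrak t(\lambda)$, $\lambda\in\Delta$, are positive definite, since then $p_J<\mu$ on $M$. (If $\Lambda_n^J=-\infty$, take $\Delta=J$. If $\Lambda_n^J=b$, there is nothing to prove.)

Call a finite-dimensional $F$ *split* if $F=F_-\oplus V_0\oplus F_+$ with $F_\pm\subset V_\pm$. Put $W_F=V_+\ominus F_+$.

Every eligible $M$ can be approximated, in the norm of projections, by eligible spaces $X\oplus W_F$ with $F$ split and $X\subset F$. Indeed, $C=P_M-P_{V_+}$ is compact, so $P_{V_+}+P_FCP_F\to P_M$ in norm as $F$ increases. The spectral subspace of $P_{V_+}+P_FCP_F$ for $(\frac12,\infty)$ has the stated form, and its projection tends to $P_M$. Note also that a space of this form for $F$ has this form for every larger split space.

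For $\lambda_0\in\Delta$ we have $\kappa_J(\lambda_0)\le n-1$. Since $n\le\dim N^\circ$, the space $N_{\lambda_0}^\circ$ contains an eligible subspace, and $\mathfrak t(\lambda_0)$ is uniformly positive on it. Uniform positivity survives small changes of both the subspace and $\lambda_0$.

By compactness of $\Delta$, there are $\eta>0$ and a split $F_0$ with the following property. For every split $F\supset F_0$ and every $\lambda\in\Delta$,
$$\mathfrak t(\lambda)\ge2\eta\,\mathfrak a\quad\text{on some eligible }X_\lambda\oplus W_F,\quad X_\lambda\subset F.$$
For fixed $F$, eligibility of $X\oplus W_F$ is equivalent to $\dim X$ having one specific value. Apply Lemma 1 to $\mathfrak t-\eta\mathfrak a$ on $F$. It gives an eligible $M=X\oplus W_F$ such that $\mathfrak t(\lambda)\ge\eta\mathfrak a$ on each of the two summands, for all $\lambda\in\Delta$.

**Step 5: the cross terms.** The constant $\eta$ does not depend on $F$, so we may still choose $F$. Approximate $G$ by a real step function $G_1$ of $G$, and $B$ by a finite-rank operator $B_1$, so that
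$$\|Q(\lambda)-(I+\lambda G_1+\lambda^2B_1)\|\le\eta/2\qquad(\lambda\in\Delta).$$
Let $F$ be the smallest space that contains $F_0+\operatorname{ran}B_1$ and is invariant under $G_1$, $P_{V_+}$ and $P_{V_-}$. These self-adjoint operators commute and have finite spectra, so $F$ is finite-dimensional and split. It is also invariant under $B_1$.

Hence $|\mathfrak t(\lambda)[x,w]|\le\frac\eta2\|x\|_V\|w\|_V$ for $x\in F$ and $w\in W_F$. It follows that $\mathfrak t(\lambda)\ge\frac\eta2\mathfrak a$ on $M$ for all $\lambda\in\Delta$. ∎

## 8. Two applications

The comparison theorem [JLT16, Theorem 4.11] requires (F3), equal form domains, and $\lambda_n>\max\{\alpha,\hat\alpha\}$. All three requirements can be relaxed.

**Corollary 1.** Let $(\hat{\mathfrak a},\hat{\mathfrak d})$ also satisfy (F1) and (F2). Suppose $V\subset\hat V$, and $\hat{\mathfrak a}\le\mathfrak a$, $\hat{\mathfrak d}\ge\mathfrak d$ on $V$. Then $\Lambda_n^+\le\hat\Lambda_n^+$ for all $n$. If $\lambda_n>\max\{\beta,\hat\tau\}$, then $\hat\lambda_n$ exists and $\lambda_n\le\hat\lambda_n$.

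*Proof.* For $\lambda\le0$ we have $\hat{\mathfrak t}(\lambda)\le\mathfrak t(\lambda)$ on $V$, which gives the first claim. Theorem B(a) and (c) then give $\lambda_n=\Lambda_n^+\le\hat\Lambda_n^+\le\hat\lambda_n$. ∎

The beam of [JLT16, §5] has $H=L^2(0,1)$, $V=H^2\cap H_0^1$ and
$$\mathfrak a[x]=a_0\int_0^1|x''|^2,\qquad\mathfrak d[x]=\int_0^1d\,|x'|^2 .$$
There, finitely many eigenvalues are characterized, assuming $\min d\ge2\sqrt{a_0}$.

**Corollary 2.** Let $d\ge0$ be continuous with $\max d>2\sqrt{a_0}$. For every $n$, both variational values in (2) equal a real eigenvalue $\Lambda_n^+$ of the beam, and
$$\Lambda_n^+\sim-\,\pi^2a_0\,n^2\left(\int_0^1\sqrt{(d(r)-2\sqrt{a_0})_+}\,dr\right)^{-2}\qquad(n\to\infty).$$

*Proof.* Here (F3) holds and $G$ is compact, so $\tau=-\infty$. Divide $(0,1)$ into $k$ equal intervals $I_i$. The space $\bigoplus H_0^2(I_i)$ has codimension $2k$ both in $V$ and in $V'=\bigoplus(H^2\cap H_0^1)(I_i)$. So computing $\kappa(-s)$ on $V'$ changes it by at most $2k$.

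Replacing $d$ on each $I_i$ by its minimum or maximum $d_i$ gives a lower or upper bound for this count. The resulting form is diagonal in the sine functions with wave numbers $\xi\in\pi k\mathbb N$. Such a function is nonpositive exactly when
$$a_0\xi^4-sd_i\xi^2+s^2\le0.$$
The positive solutions $\xi$ form an interval, possibly empty, of length $\sqrt{s(d_i-2\sqrt{a_0})_+/a_0}$. Letting $s\to\infty$ and then $k\to\infty$ gives
$$\kappa(-s)\sim\frac{\sqrt s}{\pi\sqrt{a_0}}\int_0^1\sqrt{(d(r)-2\sqrt{a_0})_+}\,dr .$$
So every $\Lambda_n^+$ is finite and has the stated asymptotics. Theorem A(a) completes the proof. ∎
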